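\documentclass[12pt]{article}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\KO}{KO}
\DeclareMathOperator{\BO}{BO}
\DeclareMathOperator{\BSpin}{BSpin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\alg}{\mathrm{alg}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

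\title{Algebraizability of Real Vector Bundles\\ via Riemann--Roch without Denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a smooth affine real algebraic variety. Using motivic homotopy theory, Wang determined which topological vector bundles over $X(\R)$ come from algebraic ones when $\dim X\leq 3$, and when $\dim X=4$ and $X(\R)$ is compact. We give short classical proofs of both theorems under the same hypotheses. For fourfolds, the main step is to compute the fourth Stiefel--Whitney class of the structure sheaf of a curve. For non-compact threefolds, it is to move the zeros of a section to infinity. We also find an explicit formula for the obstruction on the non-orientable components of a fourfold.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth affine real algebraic variety and let $M=X(\R)$ be its manifold of real points. Each algebraic vector bundle $E$ over $X$ has an underlying real vector bundle $E(\R)$ over $M$.

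\begin{defn}
A topological real vector bundle $V$ over $M$ is \emph{algebraizable} if $V\cong E(\R)$ for some algebraic vector bundle $E$ over $X$.
\end{defn}

\begin{remark}
Our conventions are those of \cite{Wang}. Thus $X$ is irreducible, bundles have constant rank, and functions with no real zeros are invertible on $X$, as in \cite{BCR}. Details are in Section~\ref{sec:real}.
\end{remark}

Write $\HH^*_{\alg}(X;\Z/2)$ for the image of the cycle class map $\cl:\CH^*(X)\to\HH^*(M;\Z/2)$, and call its elements \emph{algebraic}. The Stiefel--Whitney classes of an algebraizable bundle are algebraic. Bochnak and Kucharz \cite{BK} proved the converse for $M$ compact of dimension at most 3; see also \cite{Ku86}. In dimension 4 the converse fails \cite{BBK}. Wang \cite{Wang} recently removed the compactness assumption for threefolds and found all the obstructions for compact fourfolds. Our purpose is to give simpler proofs of these two results.

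\begin{thm}[Wang; Theorem~\ref{dim3} below]\label{intro3}
If $\dim X\leq 3$, then $V$ is algebraizable exactly when $w_1(V)$ and $w_2(V)$ are algebraic.
\end{thm}

\begin{thm}[Wang; Theorem~\ref{dim4} below]\label{intro4}
Suppose that $\dim X=4$ and that $M$ is compact, with orientable components $M_1,\dots,M_p$ and non-orientable components $N_1,\dots,N_q$. There are homomorphisms $k_i:\CH^2(X)\to\HH^4(M_i;\Z)$ and maps $k'_j:\CH^2(X)\to\HH^4(N_j;\Z/2)$ with the following property. A bundle $V$ is algebraizable exactly when there are $a_1\in\CH^1(X)$, $a_2\in\CH^2(X)$ and $\alpha\in\HH^3_{\alg}(X;\Z/2)$ satisfying
\begin{enumerate}
\item $\cl(a_1)=w_1(V)$ and $\cl(a_2)=w_2(V)$;
\item $p_1(V|_{M_i})=k_i(a_2+a_1^2)$ for all $i$;
\item $(w_4(V)+w_1(V)w_3(V))|_{N_j}=\alpha|_{N_j}\cup w_1(N_j)+k'_j(a_2+a_1^2)$ for all $j$.
\end{enumerate}
\end{thm}

The proofs in \cite{Wang} go through Postnikov towers of motivic classifying spaces. They draw on affine representability, Morel's theory of $\mathbb{A}^1$-invariant sheaves, Chow--Witt characteristic classes, the Suslin--Hurewicz map, smoothing of cycles, and comparison theorems for the cohomology of powers of the fundamental ideal, such as those of \cite{Le1}. We need none of these. Besides basic intersection theory and topology, we use Riemann--Roch without denominators, Hopf's degree theorem and Weierstrass approximation. When $M$ is not compact we also use a smooth compactification.

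The argument has two parts. First, we show that it is enough to realize $[V]\in\KO(M)$ by an element of $\K_0(X)$. Second, the rank, $c_1$ and $c_2$ of such an element can be prescribed freely, and they determine it up to sheaves supported in codimension at least 3. This settles the case of threefolds. On a fourfold, the remaining freedom is to add structure sheaves of points and curves. Points contribute nothing, and for a curve $C$ we prove
\[
w_4(\OO_C)=w_1(M)\cup\cl[C].
\]
This is the source of the class $\alpha$ in Theorem~\ref{intro4}.

The method also identifies the maps $k'_j$, which were left undetermined in \cite{Wang}.

\begin{thm}[Theorem~\ref{explicit} below]
Every $c\in\CH^2(X)$ is the class of a smooth surface $S$, and in Theorem~\ref{intro4} one may take
\[
\langle k'_j(c),[N_j]\rangle=\chi(S(\R)\cap N_j)+\langle w_1(M)^2\cl(c),[N_j]\rangle \pmod 2.
\]
\end{thm}

Several of the ideas are borrowed. Studying bundles on affine threefolds through Chow groups and $\K_0$ goes back to Mohan Kumar and Murthy \cite{KM}; for the real case see Kucharz \cite{Ku88} and Lerbet \cite{Le2}. For compact $M$, the reduction to $\K_0$ by approximation is classical \cite{Sw}, \cite{BT}, \cite[Section 12.3]{BCR}. Restrictions of complex cycle classes to $M$ were used as obstructions in \cite{BBK}. Lemma~\ref{hopf} is a special case of the classification of Dold and Whitney \cite{DW}. From \cite{Wang} we take the passage to $V\oplus\det V$ and the formula for $k_i$, which appears there, up to sign, in a remark. What we add is the non-compact case of Proposition~\ref{cancel}, the use of Proposition~\ref{curve} in place of motivic obstruction theory, and the formula for $k'_j$.

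Section~\ref{sec:prelim} states the standard results that we quote. Section~\ref{sec:three} contains the reduction to $\K_0$ and the theorem on threefolds. Section~\ref{sec:four} treats fourfolds and ends with applications.

\section{Preliminaries}\label{sec:prelim}

In the first two subsections, $U$ is a smooth irreducible quasi-projective scheme over $\R$.

\subsection{Chern Classes and the Codimension Filtration}

The group $\K_0(U)$ is also the Grothendieck group of coherent sheaves. It is generated by the classes $[\OO_Z]$ of closed integral subschemes. Let $F^e\K_0(U)$ be the subgroup generated by those of codimension at least $e$. Then $F^1$ is the kernel of the rank.

The next theorem is due to Grothendieck and Jouanolou. Its last part is Riemann--Roch without denominators.

\begin{thm}[{\cite[Theorem 15.3 and Examples 15.1.5, 15.3.1, 15.3.6]{Fu}}]\label{RR}
Let $e\geq 1$, and let $Z$ range over the closed integral subschemes of $U$ of codimension $e$.
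\begin{enumerate}
\item The rule $[Z]\mapsto[\OO_Z]$ defines a surjective homomorphism $\CH^e(U)\to F^e/F^{e+1}$.
\item We have $c_i(\OO_Z)=0$ for $0<i<e$, and $c_e(\OO_Z)=(-1)^{e-1}(e-1)!\,[Z]$.
\item If $Z$ is smooth, with inclusion $\iota$ and normal bundle $\nu$, then
\[
c(\OO_Z)=1+\iota_*Q(n_1,\dots,n_e),\qquad n_i=c_i(\nu).
\]
Here $Q$ is the integral power series defined by the identity $c\big(\sum_j(-1)^j\Lambda^j\nu^\vee\big)=1+n_eQ$ for a universal bundle $\nu$ of rank $e$.
\end{enumerate}
\end{thm}

We need the first terms of $Q$ for $e=3$. If $x_1,x_2,x_3$ are the Chern roots of $\nu$, the alternating sum above has Chern character
\[
\prod_i(1-\exp(-x_i))=n_3-\tfrac12n_1n_3+\cdots.
\]
A class of rank 0 with $c_1=c_2=0$ has Chern character $\frac12c_3-\frac16c_4+\cdots$. The universal ring $\Z[n_1,n_2,n_3]$ has no torsion, so $Q=2+3n_1+\cdots$. Hence a smooth curve $C$ in a fourfold satisfies
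\begin{equation}\label{c4}
c_4(\OO_C)=3\,\iota_*c_1(\nu).
\end{equation}

\subsection{Cycle Class Maps}

Let $r:\K_0(U)\to\KO(U(\R))$ be the homomorphism given by taking real points. The Borel--Haefliger map $\cl:\CH^*(U)\to\HH^*(U(\R);\Z/2)$ respects products, pullbacks and proper pushforwards, and it sends Chern classes to Stiefel--Whitney classes \cite[Section 5]{BH}; see also \cite[Section 1.6.2]{BW}.

The complex cycle class map $\cl_{\CC}:\CH^*(U)\to\HH^{2*}(U(\CC);\Z)$ respects products, pullbacks and Chern classes \cite[Chapter 19]{Fu}. Define a homomorphism
\[
k:\CH^2(U)\to\HH^4(U(\R);\Z),\qquad k(c)=-\cl_{\CC}(c)|_{U(\R)}.
\]
By definition $p_1(V)=-c_2(V\otimes\CC)$, and $E(\R)\otimes\CC$ is the restriction of $E(\CC)$ to $U(\R)$. So for every $\xi\in\K_0(U)$ we have
\begin{equation}\label{classes}
w_i(r\xi)=\cl(c_i(\xi)),\qquad p_1(r\xi)=k(c_2(\xi)).
\end{equation}

\subsection{Real Algebraic Geometry}\label{sec:real}

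\begin{defn}
Let $A$ be a smooth integral $\R$-algebra of finite type having a real point, and let $\Sigma\subset A$ be the set of functions with no real zeros. We call $X=\Spec\Sigma^{-1}A$ a \emph{smooth affine real algebraic variety}. Its \emph{models} are the schemes $\Spec A_f$ with $f\in\Sigma$.
\end{defn}

If an ideal of $A$ has no real zeros, the sum of the squares of its generators lies in $\Sigma$. Hence every open subset of $\Spec A$ containing $M=X(\R)$ contains a model. For the same reason, if a section $s$ of a vector bundle $E$ over $X$ has no real zeros, then $E/\OO s$ is a vector bundle over $X$.

The groups $\K_0(X)$ and $\CH^*(X)$ are the colimits of the corresponding groups of the models. We define $F^e\K_0(X)$, $r$, $\cl$ and $k$ by passing to the colimit, so that \eqref{classes} and parts 1 and 2 of Theorem~\ref{RR} hold for $X$. The manifold $M$ is semialgebraic, so it is homotopy equivalent to a finite complex of dimension at most $\dim X$. In particular $\KO(M)=[M,\Z\times\BO]$.

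\begin{lemma}\label{filtration}
\begin{enumerate}
\item Every triple in $\Z\times\CH^1(X)\times\CH^2(X)$ equals $(\rk\xi,c_1(\xi),c_2(\xi))$ for some $\xi\in\K_0(X)$.
\item This triple is zero if and only if $\xi\in F^3\K_0(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $(n,a_1,a_2)$, take a line bundle $L$ with $c_1(L)=a_1$ and write $a_2=\sum m_Z[Z]$. By Theorem~\ref{RR}, the class $\xi=n-1+[L]-\sum m_Z[\OO_Z]$ has the required invariants.

The same theorem shows that the rank, $c_1$ and $c_2$ vanish on $F^3$. It also shows that for $e=1,2$, the surjection $\CH^e(X)\to F^e/F^{e+1}$ followed by $c_e$ is $\pm\mathrm{id}$. So $c_e$ is injective on $F^e/F^{e+1}$ for $e=1,2$, which gives the converse.
\end{proof}

\section{Vector Bundles over Threefolds}\label{sec:three}

\subsection{Removing Trivial Summands}

The following proposition holds in every dimension $d=\dim X$, and we will use it for fourfolds as well. Write $\varepsilon^n$ for the trivial real bundle of rank $n$.

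\begin{prop}\label{cancel}
Let $V$ be a real vector bundle over $M$ with $[V]\in r\K_0(X)$. If $M$ is compact, or if $\rk V\geq\max(2,d-1)$, then $V$ is algebraizable.
\end{prop}

\begin{proof}
We first compactify. If $M$ is compact, put $\overline X=X$. Otherwise, embed a model as an open subset of a smooth projective variety $P$ \cite{Hi}. When $d\geq 2$, we blow up the finitely many isolated points of $P(\R)\setminus M$, after which there are none. Removing from $P$ the quadric $\sum x_i^2=0$ of a projective embedding leaves an affine scheme with the same real points. Let $\overline X$ be the real algebraic variety that it defines. In both cases, put $\overline M=\overline X(\R)$ and $D=\overline M\setminus M$.

Coherent sheaves extend from open subschemes, so $\K_0(\overline X)\to\K_0(X)$ is onto. As $\overline X$ is affine, the hypothesis provides a vector bundle $E$ over $\overline X$ and an integer $n\geq0$ with
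\begin{equation}\label{stable}
E(\R)|_M\cong V\oplus\varepsilon^n.
\end{equation}
We argue by induction on $n$, and we may assume $n\geq1$.

View $M$ as a closed algebraic subset of a Euclidean space. The function $|x|^2$ on $M$ is proper and has finitely many critical values. So if $B$ is the intersection of $M$ with a large closed ball, then $M$ is obtained from the compact manifold $B$ by attaching $\partial B\times[0,\infty)$. In particular $B\subseteq M$ is a homotopy equivalence. Each ray $\{y\}\times(0,\infty)$ accumulates at a point of $D$, so every component of $\overline M\setminus B$ meets $D$. If $d\geq2$, it meets $D$ in infinitely many points, since it is open and $D$ has no isolated points.

A trivial summand in \eqref{stable} gives a nowhere vanishing smooth section of $E(\R)$ over $B$. Extend it to a smooth section $\tau$ over $\overline M$ that is transverse to the zero section. Then
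\begin{equation}\label{quotient}
\tau\text{ has no zeros on }B,\qquad (E(\R)/\R\tau)|_B\cong(V\oplus\varepsilon^{n-1})|_B.
\end{equation}
Let $T$ be the zero set of $\tau$. We claim that we can arrange for $T$ to be a finite subset of $D$. If $M$ is compact, then $B=\overline M$ and $T$ is empty. It is also empty if $\rk E>d$. In the only remaining case, $n=1$ and $\rk E=d\geq3$, so $T$ is finite. In a connected manifold of dimension at least 2, any two finite sets of equal size are related by a compactly supported isotopy. Applying this in each component of $\overline M\setminus B$, we obtain a diffeomorphism $\phi$ of $\overline M$ that fixes $B$ pointwise, is isotopic to the identity, and satisfies $\phi^{-1}(T)\subseteq D$. Since $\phi^*E(\R)\cong E(\R)$, we may replace $\tau$ by $\phi^*\tau$. This preserves transversality and \eqref{quotient}, and it proves the claim.

Next we approximate $\tau$ in the $C^1$ topology by an algebraic section $s$ that vanishes on $T$. To do so, write $E$ as a direct summand of a trivial bundle and approximate the coordinates of $\tau$ by polynomials. Subtract small interpolating polynomials to make them vanish on $T$, and project to $E$. The zeros of $\tau$ are nondegenerate and $\overline M$ is compact, so a close enough $s$ has zero set exactly $T$. Over $B$, the line segment from $\tau$ to such an $s$ consists of nowhere vanishing sections, so \eqref{quotient} holds for $s$.

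Thus $s$ has no zeros on $M$, and $E'=E/\OO s$ is a vector bundle over $X$. Its real points are isomorphic to $V\oplus\varepsilon^{n-1}$ over $B$, hence over $M$. If $n=1$ we are done. If $n>1$, then $T$ is empty, so $E'$ is a vector bundle over $\overline X$ and the induction hypothesis applies.
\end{proof}

\subsection{Vector Bundles of Arbitrary Rank}

\begin{thm}\label{dim3}
Let $X$ be a smooth affine real algebraic variety with $\dim X\leq3$. A real vector bundle $V$ over $X(\R)$ is algebraizable exactly when $w_1(V)$ and $w_2(V)$ are algebraic.
\end{thm}

\begin{proof}
The condition is necessary by \eqref{classes}. It is sufficient for line bundles, because they are classified by $w_1$ and every element of $\CH^1(X)$ is the first Chern class of a line bundle.

Let $\rk V\geq2$. By Lemma~\ref{filtration} and \eqref{classes}, there is $\xi\in\K_0(X)$ such that $r\xi$ has the same rank, $w_1$ and $w_2$ as $V$. Then $[V]-r\xi$ has rank 0 and $w_1=w_2=0$, so its classifying map lifts to $\BSpin$. This space is 3-connected, so $[V]=r\xi$. Now apply Proposition~\ref{cancel}.
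\end{proof}

\section{Vector Bundles over Compact Fourfolds}\label{sec:four}

From now on $\dim X=4$ and $M=X(\R)$ is compact. As in the introduction, the $M_i$ are its orientable components and the $N_j$ are its non-orientable components.

\subsection{General Theory}

We begin with the topological input.

\begin{lemma}\label{hopf}
Let $u\in\KO(M)$ have rank 0 and $w_1(u)=w_2(u)=0$. If $p_1(u)$ vanishes on every $M_i$ and $w_4(u)$ vanishes on every $N_j$, then $u=0$.
\end{lemma}

\begin{proof}
The class $u$ lifts to $\BSpin$. The first nonzero homotopy group of this space is $\pi_4=\Z$, generated by the reduced class $\beta$ of the quaternionic Hopf bundle. Since $\dim M=4$, it follows that $u=f^*\beta$ for some $f:M\to\Sph^4$. Both $p_1(\beta)$ and $w_4(\beta)$ are nonzero \cite[Section 20]{MS}. Therefore $f$ has degree 0 on each $M_i$ and mod 2 degree 0 on each $N_j$. By Hopf's theorem \cite[Chapter 5]{Hir}, these degrees classify maps to $\Sph^4$ up to homotopy. So $f$ is null-homotopic.
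\end{proof}

The algebraic input is the following computation. We state it for all quasi-projective fourfolds because the proof uses blow-ups.

\begin{prop}\label{curve}
Let $U$ be a smooth irreducible quasi-projective fourfold over $\R$ with $U(\R)$ compact, and let $C\subset U$ be a closed integral curve. Then
\[
w_4(r[\OO_C])=w_1(U(\R))\cup\cl[C].
\]
\end{prop}

\begin{proof}
Put $\Delta(C)=c_4(\OO_C)-c_1(T_U)\cdot[C]\in\CH^4(U)$. By \eqref{classes}, we must show that $\cl\Delta(C)=0$.

Suppose first that $C$ is smooth. Then $c_1(\nu)=\iota^*c_1(T_U)-c_1(T_C)$, so \eqref{c4} gives $\Delta(C)\equiv\iota_*c_1(T_C)$ modulo 2. Hence $\cl\Delta(C)=\iota_*w_1(C(\R))$, which is zero because 1-manifolds are orientable. The same conclusion holds if $C$ is smooth at its real points, since we may delete its other singular points from $U$.

Any curve becomes smooth at its real points after finitely many blow-ups at real points, and we use induction on their number. Let $\pi:U'\to U$ be the first blow-up and let $C'$ be the strict transform of $C$. Choose linear subspaces $P_0\subset P_1\subset P_2\subset P_3$ of the exceptional divisor $P_3\cong\PP^3_{\R}$, with $\dim P_i=i$. The map $\pi$ is an isomorphism away from $P_3$. The localization sequences for Chow groups and for $\K_0$ therefore give integers $m$ and $b_i$ with
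\[
\pi^*[C]=[C']+m[P_1],\qquad \pi^*[\OO_C]=[\OO_{C'}]+\sum_{i=0}^3b_i[\OO_{P_i}].
\]
For $i\geq1$, the class $[P_i]\in\CH^*(U')$ has infinite order, because it restricts to $-[P_{i-1}]$ in $\CH^*(P_3)$. Apply $c_1$, $c_2$ and $c_3$ in turn to the second equation, using part 2 of Theorem~\ref{RR}. We get $b_3=0$, then $b_2=0$, and then $2\pi^*[C]=2[C']+2b_1[P_1]$, so that $b_1=m$. Applying $c_4$ now gives
\[
\pi^*c_4(\OO_C)=c_4(\OO_{C'})+m\,c_4(\OO_{P_1})-6b_0[P_0].
\]
On the other hand, $\pi^*c_1(T_U)=c_1(T_{U'})+3[P_3]$. Since $\pi$ is constant on $P_3$, we have $[P_3]\cdot\pi^*[C]=0$, and so
\[
\pi^*(c_1(T_U)\cdot[C])=c_1(T_{U'})\cdot([C']+m[P_1]).
\]
Subtracting and applying $\cl$, we obtain
\[
\pi^*\cl\Delta(C)=\cl\Delta(C')+m\cl\Delta(P_1).
\]
The first term on the right vanishes by induction, and the second because $P_1$ is smooth. Finally, $U'(\R)\to U(\R)$ has mod 2 degree 1 over each component, so $\pi^*$ is injective on mod 2 cohomology.
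\end{proof}

\begin{coro}\label{F3}
The map $\eta\mapsto w_4(r\eta)$ is a homomorphism from $F^3\K_0(X)$ onto
\[
H=w_1(M)\cup\HH^3_{\alg}(X;\Z/2).
\]
\end{coro}

\begin{proof}
It is additive because $c_1$ and $c_2$ vanish on $F^3$. The group $F^3$ is generated by the structure sheaves of closed points and integral curves in the models of $X$. A point $x$ maps to zero, since $c_4(\OO_x)=-6[x]$. The curves generate $\CH^3(X)$, so their images generate $H$ by Proposition~\ref{curve}.
\end{proof}

We can now define the maps in the main theorem. For each $c\in\CH^2(X)$, use Lemma~\ref{filtration} to choose $\xi_c\in\K_0(X)$ of rank 0 with $c_1(\xi_c)=0$ and $c_2(\xi_c)=c$. Any choice will do. Set
\[
k_i(c)=k(c)|_{M_i},\qquad k'(c)=w_4(r\xi_c),\qquad k'_j(c)=k'(c)|_{N_j}.
\]
The $k_i$ are homomorphisms because $k$ is one.

\begin{thm}\label{dim4}
A real vector bundle $V$ over $M$ is algebraizable exactly when there are $a_1\in\CH^1(X)$, $a_2\in\CH^2(X)$ and $\alpha\in\HH^3_{\alg}(X;\Z/2)$ satisfying
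\begin{enumerate}
\item $\cl(a_1)=w_1(V)$ and $\cl(a_2)=w_2(V)$;
\item $p_1(V|_{M_i})=k_i(a_2+a_1^2)$ for all $i$;
\item $(w_4(V)+w_1(V)w_3(V))|_{N_j}=\alpha|_{N_j}\cup w_1(N_j)+k'_j(a_2+a_1^2)$ for all $j$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $n=\rk V$ and $v=[V]+[\det V]-(n+1)\in\KO(M)$. The class $p_1$ is additive modulo 2-torsion, so it is additive on each $M_i$, where $\HH^4(M_i;\Z)\cong\Z$. It vanishes on line bundles. With the Whitney formula, this gives
\begin{equation}\label{top}
\begin{aligned}
w_1(v)&=0, & w_2(v)&=w_2(V)+w_1(V)^2,\\
p_1(v)|_{M_i}&=p_1(V)|_{M_i}, \qquad& w_4(v)&=w_4(V)+w_1(V)w_3(V).
\end{aligned}
\end{equation}
By Lemma~\ref{filtration}, the elements of $\K_0(X)$ with rank 0, $c_1=0$ and $c_2=c$ are the classes $\xi=\xi_c+\eta$ with $\eta\in F^3$. By \eqref{classes}, they satisfy
\begin{equation}\label{algebraic}
\begin{aligned}
w_1(r\xi)&=0, & w_2(r\xi)&=\cl(c),\\
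p_1(r\xi)&=k(c), \qquad& w_4(r\xi)&=k'(c)+w_4(r\eta).
\end{aligned}
\end{equation}

Suppose that $V\cong E(\R)$. The class $\xi=[E]+[\det E^\vee]-(n+1)$ has rank 0 and $c_1(\xi)=0$, and $r\xi=v$. Put $c=c_2(\xi)$ and write $\xi=\xi_c+\eta$. Take $a_1=c_1(E)$ and $a_2=c-a_1^2$. By Corollary~\ref{F3}, $w_4(r\eta)=w_1(M)\cup\alpha$ for an algebraic class $\alpha$. Comparing \eqref{top} with \eqref{algebraic} gives the three conditions.

Conversely, suppose that $a_1$, $a_2$ and $\alpha$ satisfy the conditions. Put $c=a_2+a_1^2$. By Corollary~\ref{F3}, there is $\eta\in F^3$ with $w_4(r\eta)=w_1(M)\cup\alpha$. Let $\xi=\xi_c+\eta$. By \eqref{top} and \eqref{algebraic}, the classes $v$ and $r\xi$ both have $w_1=0$. They also have the same $w_2$, the same $p_1$ on each $M_i$, and the same $w_4$ on each $N_j$. Their difference $u$ therefore has $w_1(u)=w_2(u)=0$ and $p_1(u)|_{M_i}=0$, and $w_4(u)=w_4(v)-w_4(r\xi)$ vanishes on each $N_j$. Lemma~\ref{hopf} gives $v=r\xi$.

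Let $L$ be a line bundle with $c_1(L)=a_1$. Then $L(\R)\cong\det V$, so
\[
[V]=r(\xi-[L]+n+1).
\]
By Proposition~\ref{cancel}, $V$ is algebraizable.
\end{proof}

\subsection{Some Applications}

The proofs of Theorems~\ref{intro3} and~\ref{intro4} are complete and do not depend on what follows.

\subsubsection{The Obstruction on Non-orientable Components}

A geometric choice of $\xi_c$ makes condition 3 explicit.

\begin{thm}\label{explicit}
Every $c\in\CH^2(X)$ is represented by a smooth closed surface $S$ in a model of $X$, possibly disconnected or empty. For any such $S$ one may take $\xi_c=-[\OO_S]$, and then
\[
\langle k'_j(c),[N_j]\rangle=\chi(S(\R)\cap N_j)+\langle w_1(M)^2\cl(c),[N_j]\rangle \pmod 2.
\]
\end{thm}

\begin{proof}
Models are affine. So by Lemma~\ref{filtration}, $c=c_2(E)$ for a globally generated bundle $E$ of some rank $n\geq2$ on a model. Take $n-1$ general sections of $E$. Among $n\times(n-1)$ matrices, those of corank one form a smooth locus of codimension 2, and those of higher corank have codimension at least 6. By generic transversality, the sections are dependent along a smooth surface $S$. Its class is $c_2(E)$ \cite[Section 14.4]{Fu}.

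For $e=2$, the identity defining $Q$ reads $(1-n_1)/(1-n_1+n_2)=1+n_2Q$. Theorem~\ref{RR}, applied to the disjoint components of $S$, gives
\[
c(\OO_S)=1-\iota_*(1+n_1+n_1^2-n_2).
\]
Inverting this and using $[S]^2=\iota_*n_2$, we find that $-[\OO_S]$ has $c_1=0$, $c_2=c$ and $c_4=\iota_*(n_1^2)$. Hence
\[
k'(c)=\iota_*\big(w_1(\nu(\R))^2\big)=\iota_*\big(w_1(S(\R))^2\big)+w_1(M)^2\cl(c).
\]
On a closed surface, $w_1^2$ evaluates to the Euler characteristic modulo 2, which gives the formula.
\end{proof}

\subsubsection{Products with a Circle and the Group $\widetilde{\K}_0(X)$}

Two applications from \cite{Wang} also follow quickly.

\begin{coro}
Let $X=Y\times\Sph^1$, where $\Sph^1$ is the standard circle and $Y$ is a smooth affine real algebraic threefold with $Y(\R)$ compact and orientable. Then $V$ is algebraizable exactly when $w_1(V)$ and $w_2(V)$ are algebraic and $p_1(V)=0$.
\end{coro}

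\begin{proof}
By Theorem~\ref{dim4}, it is enough to show that $k=0$. The models of $X$ are open in $U\times\PP^1$ for a model $U$ of $Y$. So $\CH^2(X)$ is generated by classes $a\times[\PP^1]$ and $b\times[\mathrm{pt}]$. For the first kind, the value of $k$ is pulled back from $\HH^4(Y(\R);\Z)=0$. For the second kind, it has a factor pulled back from $\HH^2(\PP^1(\R);\Z)=0$.
\end{proof}

\begin{coro}
Let $G$ be the group of expressions $1+a_1+a_2$ with $a_i\in\CH^i(X)$, multiplied modulo terms of degree at least 3. There is an exact sequence
\[
0\to H\to\widetilde{\K}_0(X)\to G\to0.
\]
\end{coro}

\begin{proof}
By Lemma~\ref{filtration}, $1+c_1+c_2$ maps $\widetilde{\K}_0(X)$ onto $G$ with kernel $F^3$. Since $M$ is compact, $r$ is injective \cite[Section 12.3]{BCR}. The classes $w_1$, $w_2$ and $p_1$ vanish on $rF^3$ by \eqref{classes}. So Lemma~\ref{hopf} shows that the surjection $F^3\to H$ of Corollary~\ref{F3} is injective.
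\end{proof}

\end{document}
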